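\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ua}{\mathrm{U}}
\newcommand{\Sa}{\mathrm{S}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\htt}{\mathfrak{h}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\JSpec}{JSpec}
\DeclareMathOperator{\PSpec}{PSpec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

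\title{The orbit method for locally solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gt$ be a directed union of finite-dimensional solvable Lie algebras over an uncountable algebraically closed field of characteristic zero. We prove that if $\gt$ is countable-dimensional, then the Dixmier map is a homeomorphism from the primitive Poisson spectrum of $\Sa(\gt)$ onto the primitive spectrum of $\Ua(\gt)$. This was known for finite-dimensional solvable algebras (Mathieu) and for countable-dimensional locally nilpotent ones (Ignatyev and Petukhov). The bound on the dimension is optimal: we construct a locally nilpotent Lie algebra of dimension $\aleph_1$ and a linear form on it whose Dixmier ideal is not primitive. We also show that, in every dimension, the Dixmier correspondence is a homeomorphism between prime Poisson ideals and completely prime ideals, and that it matches the rational ideals on the two sides.
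\end{abstract}

\tableofcontents

\section{Introduction}

The ground field $\kk$ is uncountable, algebraically closed and of characteristic zero; the main example is $\mathbb C$. We call a Lie algebra $\gt$ \emph{locally solvable} (respectively, \emph{locally nilpotent}) if every finite subset of $\gt$ lies in a finite-dimensional solvable (respectively, nilpotent) subalgebra. The orbit method compares the space $\JSpec\Ua(\gt)$ of primitive ideals of the enveloping algebra with the space $\PSpec\Sa(\gt)$ of primitive Poisson ideals of the symmetric algebra.

For finite-dimensional solvable $\gt$, a linear form $\lambda\in\gt^*$ gives a primitive Poisson ideal $I(\lambda)$ and a primitive ideal $J(\lambda)$. The map $I(\lambda)\mapsto J(\lambda)$ is a homeomorphism between the two spaces. This theorem is the outcome of work of J.~Dixmier, N.~Conze, M.~Duflo and R.~Rentschler \cite{BGR,Dixmier}, completed by O.~Mathieu \cite{Mathieu}; for the Poisson formulation see \cite{Goodearl}. M.~Ignatyev and A.~Petukhov \cite[Theorem 3.16]{IP} proved the same statement for countable-dimensional locally nilpotent complex Lie algebras. In another direction, a Dixmier map for the Witt and Virasoro algebras was constructed in \cite{Pham}.

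We define $J(\lambda)$ for an arbitrary locally solvable Lie algebra. Our first main result contains the theorems of Mathieu and of Ignatyev and Petukhov as special cases. Its proof uses the former but not the latter (see Theorem~\ref{thm:countable}).

\begin{theorem*}
Let $\gt$ be a locally solvable Lie algebra of at most countable dimension. Then
\begin{itemize}
\item[\textup{i)}] the primitive ideals of $\Ua(\gt)$ are exactly the ideals $J(\lambda)$, $\lambda\in\gt^*$;
\item[\textup{ii)}] the primitive Poisson ideals of $\Sa(\gt)$ are exactly the ideals $I(\lambda)$, $\lambda\in\gt^*$;
\item[\textup{iii)}] the map $I(\lambda)\mapsto J(\lambda)$ is a homeomorphism $\PSpec\Sa(\gt)\to\JSpec\Ua(\gt)$.
\end{itemize}
\end{theorem*}

The theorem applies, for instance, to all splitting Borel subalgebras of $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$, whose locally nilpotent radicals were studied in \cite{IP}.

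Two steps of the nilpotent argument need to be replaced. First, a subalgebra of codimension one need not be an ideal, and the definition of $J(\lambda)$ involves a shift by a half-trace. We show that the Dixmier map nevertheless commutes with restriction to every subalgebra (Theorem~\ref{thm:restriction}). Second, in \cite{IP} a simple module is built by extending simple modules along a chain of subalgebras. For solvable algebras such an extension can force the wrong annihilator: if $[t,x]=x$, then every simple module over $\kk t+\kk x$ containing an eigenvector of $t$ is killed by $x$. We induce from a suitable commutative subalgebra of $\Ua(\gt)/J(\lambda)$ instead.

It is natural to ask whether countability can be dropped. Our second main result says that it can, provided that primitive ideals are replaced by rational ones (see Theorems~\ref{thm:radical} and~\ref{thm:rational}). A completely prime ideal, or a prime Poisson ideal, is \emph{rational} if the (skew) field of fractions of the quotient has (Poisson) center~$\kk$.

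\begin{theorem*}
Let $\gt$ be a locally solvable Lie algebra of any dimension. There is a homeomorphism $I\mapsto J(I)$ from the space of prime Poisson ideals of $\Sa(\gt)$ onto the space of completely prime ideals of $\Ua(\gt)$, which commutes with restriction to subalgebras and sends $I(\lambda)$ to $J(\lambda)$. The ideal $I$ is rational if and only if $J(I)$ is. If $\dim\gt<|\kk|$, then the rational ideals of $\Ua(\gt)$ are exactly the $J(\lambda)$, and every primitive ideal is among them.
\end{theorem*}

For primitive ideals themselves the answer is negative, already in the locally nilpotent case and in the first uncountable dimension. This is our third main result (see Proposition~\ref{prop:example} and Theorem~\ref{thm:notprimitive}). It does not depend on the continuum hypothesis.

\begin{theorem*}
There exist a locally nilpotent Lie algebra $\nt$ of dimension $\aleph_1$ and a form $\lambda\in\nt^*$ such that $J(\lambda)$ is not primitive.
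\end{theorem*}

Thus the first theorem holds for all locally solvable Lie algebras of a given dimension if and only if this dimension is at most countable. A similar role of countability is known for prime regular rings \cite{AraBell} and prime $C^*$-algebras \cite{Weaver}.

The paper is organised as follows. Section~\ref{sec:prelim} recalls the finite-dimensional theory and proves the restriction theorem. In Section~\ref{sec:solvable} we prove the first two main results. Section~\ref{sec:uncountable} contains the example of dimension $\aleph_1$. Statements of \cite{IP} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals and spectra}

Associative algebras have a unit, and modules are left modules. An ideal is \emph{completely prime} if the quotient is a domain, and \emph{reduced} if the quotient has no nonzero nilpotent elements. Any set of ideals of an algebra carries the topology whose closed subsets consist of the ideals containing a given subset of the algebra.

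Let $\gt$ be a Lie algebra. The bracket of $\gt$ extends to a Poisson bracket on $\Sa(\gt)$, and we write $u.f$ for the adjoint action of $u\in\Ua(\gt)$ on $f\in\Sa(\gt)$. An ideal of $\Sa(\gt)$ is Poisson if and only if it is stable under this action. The radical of a Poisson ideal is Poisson, and the largest Poisson ideal inside a prime ideal is prime \cite[\S3.3]{Dixmier}. A Poisson ideal is \emph{primitive} if it is the largest Poisson ideal inside a maximal ideal. Every $\lambda\in\gt^*$ defines such an ideal, namely
\[
I(\lambda)=\{f\in\Sa(\gt)\mid (u.f)(\lambda)=0\text{ for all }u\in\Ua(\gt)\}.
\]
We will use the following standard form of the Nullstellensatz.

\begin{lemma}\label{lem:null}
Let $A$ be an algebra with $\dim A<|\kk|$.
\begin{itemize}
\item[\textup{i)}] Every endomorphism of a simple $A$-module is a scalar.
\item[\textup{ii)}] If $A$ is a commutative domain and $\Sigma\subset A\setminus\{0\}$ satisfies $|\Sigma|<|\kk|$, then some homomorphism $A\to\kk$ vanishes at no element of $\Sigma$.
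\end{itemize}
\end{lemma}

\begin{proof}
The endomorphisms form a division algebra of dimension less than $|\kk|$. A nonscalar element $t$ of it would give $|\kk|$ linearly independent elements $(t-c)^{-1}$, $c\in\kk$. For (ii), apply (i) to a residue field of $A[\Sigma^{-1}]$.
\end{proof}

\subsection{The finite-dimensional orbit method}\label{sub:findim}

In the rest of this section $\gt$ is finite-dimensional and solvable. Let $G$ be its algebraic adjoint group, that is, the smallest algebraic subgroup of $\mathrm{Aut}\,\gt$ whose Lie algebra contains $\ad\gt$. This group is connected, and an ideal of $\Sa(\gt)$ is Poisson if and only if it is $G$-stable.

For $\lambda\in\gt^*$, let $\gt^\lambda$ be the kernel of the form $\beta_\lambda(x,y)=\lambda([x,y])$. A \emph{polarization} at $\lambda$ is a subalgebra $\pt$ which is a maximal isotropic subspace for $\beta_\lambda$. Put
\[
V(\lambda,\pt)=\Ua(\gt)\otimes_{\Ua(\pt)}\kk,
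\]
where $y\in\pt$ acts on $\kk$ by $\lambda(y)+\frac12\tr\ad_{\gt/\pt}y$. We rely on the following facts.

\begin{itemize}
\item[(F1)] Every prime ideal of $\Ua(\gt)$ is completely prime and is an intersection of primitive ideals \cite[3.7.2, 3.1.15]{Dixmier}. In particular, the reduced ideals are exactly the intersections of primitive ideals.
\item[(F2)] Polarizations exist. The annihilator $J(\lambda)$ of $V(\lambda,\pt)$ is primitive and does not depend on~$\pt$ \cite[\S\S1.12, 6.1]{Dixmier}.
\item[(F3)] The map $\lambda\mapsto J(\lambda)$ induces a homeomorphism from $\gt^*/G$, with the quotient of the Zariski topology, onto $\JSpec\Ua(\gt)$ \cite[Chapter 6]{Dixmier}, \cite{Mathieu}.
\end{itemize}

For a subset $X\subset\gt^*$ put $J_\gt(X)=\bigcap_{\lambda\in X}J(\lambda)$. By continuity, $J_\gt(X)$ depends only on the closure of $X$. For a radical Poisson ideal $I$ with zero set $X$, put $J_\gt(I)=J_\gt(X)$. By (F1) and (F3), the map $I\mapsto J_\gt(I)$ is an isomorphism of ordered sets from the radical Poisson ideals of $\Sa(\gt)$ onto the reduced ideals of $\Ua(\gt)$. It matches the prime ideals on the two sides and sends $I(\lambda)$ to $J(\lambda)$.

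\subsection{Restriction to subalgebras}

The next theorem is classical when $\htt$ is an ideal \cite[6.5.1]{Dixmier}, and for nilpotent $\gt$ it is \cite[Theorem 2.14]{IP}. Its analogue for unitary representations of exponential groups is due to H.~Fujiwara \cite{Fujiwara}. We have not found the general statement in the literature.

\begin{theorem}\label{thm:restriction}
Let $\htt$ be any subalgebra of $\gt$, and let $I$ be a radical Poisson ideal of $\Sa(\gt)$. Then
\[
J_\gt(I)\cap\Ua(\htt)=J_\htt(I\cap\Sa(\htt)).
\]
\end{theorem}

\begin{proof}
Adding to $\htt$ the members of a complete flag of ideals of $\gt$, we get a chain of subalgebras with steps of codimension at most one. So we may assume that $\gt=\htt\oplus\kk x$. We may also assume that the zero set $X$ of $I$ is irreducible. We have to prove that
\begin{equation}\label{eq:res}
J_\gt(X)\cap\Ua(\htt)=J_\htt(X|_\htt).
\end{equation}
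Put $X_1=\{\lambda\in X\mid\gt^\lambda\not\subset\htt\}$ and $X_2=X\setminus X_1$. At least one of these sets is dense in $X$.

\emph{Step 1: \eqref{eq:res} holds if $X_1$ is dense.} Let $\lambda\in X_1$, and let $\pt$ be a polarization at $\lambda$. Since $\gt^\lambda\subset\pt$ and $\htt+\gt^\lambda=\gt$, the subalgebra $\qt=\pt\cap\htt$ is a polarization of $\htt$ at $\lambda|_\htt$, and $\htt/\qt\cong\gt/\pt$ as $\qt$-modules. So the two half-traces agree on $\qt$. By the PBW theorem, $V(\lambda,\pt)\cong V(\lambda|_\htt,\qt)$ as $\htt$-modules. Hence $J(\lambda)\cap\Ua(\htt)=J(\lambda|_\htt)$, and it remains to intersect over $X_1$.

\emph{Step 2: \eqref{eq:res} holds if $\htt$ is an ideal.} By Step 1 we may assume that $X_2$ is dense. For $\lambda\in X_2$, the rank of $\beta_\lambda$ drops by two on $\htt$, so a polarization $\qt$ of $\htt$ at $\lambda|_\htt$ is also a polarization of $\gt$ at $\lambda$. As $\htt$ acts trivially on $\gt/\htt$, we have
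\[
V(\lambda,\qt)=\Ua(\gt)\otimes_{\Ua(\htt)}V(\lambda|_\htt,\qt)=\bigoplus_{n\ge0}x^n\otimes V(\lambda|_\htt,\qt).
\]
The identity $ux^n=\sum_i(-1)^i\binom ni x^{n-i}(\ad x)^i(u)$ shows that $u\in\Ua(\htt)$ kills this module if and only if all $(\ad x)^i(u)$ lie in $J(\lambda|_\htt)$. Intersecting over $X_2$, we see that $J_\gt(X)\cap\Ua(\htt)$ is the largest $\ad x$-stable subspace of $J_\htt(X|_\htt)$. But $G$ acts on $\htt$ by automorphisms and preserves $X|_\htt$. So $J_\htt(X|_\htt)$ is $G$-stable, and therefore $\ad x$-stable.

\emph{Step 3: if $\at$ is an ideal of $\gt$ and $X+\at^\perp=X$, then $J_\gt(X)=\Ua(\gt)J_\at(X|_\at)$.} Using a flag of ideals through $\at$, we reduce to the case $\gt=\at\oplus\kk y$. Adding an element of $\at^\perp$ to $\lambda$ tensors $V(\lambda,\pt)$ with the corresponding character. Hence $J_\gt(X)$ is stable under the automorphisms of $\Ua(\gt)$ which fix $\at$ and send $y$ to $y+c$, $c\in\kk$. It is therefore stable under differentiation in $y$, so together with $\sum_iy^iu_i$, $u_i\in\Ua(\at)$, it contains all $u_i$. By Step 2, its intersection with $\Ua(\at)$ is $J_\at(X|_\at)$.

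\emph{Step 4: the general case.} We may assume that $X_2$ is dense. Let $\eta$ span $\htt^\perp$, and let $\partial_\eta$ be the derivative in the direction $\eta$. If $\lambda\in X_2$, then $\eta$ vanishes on $\gt^\lambda$, so $\eta=\lambda\circ\ad y$ for some $y\in\gt$. Thus $(\partial_\eta f)(\lambda)=\{y,f\}(\lambda)=0$ for all $f\in I$. By density, $\partial_\eta I\subset I$, that is, $X+\kk\eta=X$.

The set of all $\eta'\in\gt^*$ with $X+\kk\eta'=X$ is a $G$-stable subspace containing $\eta$. So it equals $\at^\perp$ for an ideal $\at$ of $\gt$ contained in $\htt$. Both $X$ and $X|_\htt$ are then full preimages of the closed set $X|_\at$. Step 3, applied to $\gt$ and to $\htt$, gives
\[
J_\gt(X)=\Ua(\gt)J_\at(X|_\at),\qquad J_\htt(X|_\htt)=\Ua(\htt)J_\at(X|_\at).
\]
Now \eqref{eq:res} follows from the PBW theorem.
\end{proof}

\section{Locally solvable Lie algebras}\label{sec:solvable}

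In this section $\gt$ is locally solvable and $\kappa=\max(\aleph_0,\dim\gt)$. We first extend the correspondence $I\mapsto J(I)$ to $\gt$. Then we study rational ideals and, in the countable-dimensional case, construct simple modules with prescribed annihilators. The main results are assembled in Subsection~\ref{sub:main}.

\subsection{Reduced and completely prime ideals}

For an ideal $K$ of $\Ua(\gt)$, let $\sqrt K$ be the set of elements which are nilpotent modulo $K$.

\begin{lemma}\label{lem:reduced}
The set $\sqrt K$ is the smallest reduced ideal containing $K$. Every primitive ideal of $\Ua(\gt)$ is completely prime.
\end{lemma}

\begin{proof}
Let $\htt\subset\gt$ be a finite-dimensional subalgebra. The intersection of the primes over $K\cap\Ua(\htt)$ is reduced by (F1), and it is nilpotent modulo $K\cap\Ua(\htt)$ because $\Ua(\htt)$ is Noetherian. So it equals $\sqrt K\cap\Ua(\htt)$, which proves the first claim.

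If $K$ is primitive, the nil ideal $\sqrt K/K$ is zero. Thus $R=\Ua(\gt)/K$ is prime and has no nonzero nilpotents. If $ab=0$ in $R$, then every element of $bRa$ has square zero. Hence $bRa=0$, and so $a=0$ or $b=0$.
\end{proof}

For a radical Poisson ideal $I$ of $\Sa(\gt)$ and for $\lambda\in\gt^*$, put
\[
J(I)=\bigcup_\htt J_\htt(I\cap\Sa(\htt)),\qquad J(\lambda)=J(I(\lambda)),
\]
where $\htt$ runs over the finite-dimensional subalgebras of $\gt$. For locally nilpotent $\gt$ this is the definition of \cite{IP}.

\begin{theorem}\label{thm:radical}
The map $I\mapsto J(I)$ is an isomorphism of ordered sets from the radical Poisson ideals of $\Sa(\gt)$ onto the reduced ideals of $\Ua(\gt)$. For every subalgebra $\gt'$ one has $J(I)\cap\Ua(\gt')=J(I\cap\Sa(\gt'))$. The ideal $I$ is prime if and only if $J(I)$ is completely prime. The map is a homeomorphism from any set of prime Poisson ideals onto its image.
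\end{theorem}

\begin{proof}
An ideal is determined by its intersections with the algebras $\Sa(\htt)$, or $\Ua(\htt)$, where $\dim\htt<\infty$. Conversely, any family of ideals of these algebras which is compatible with intersections comes from an ideal. By Theorem~\ref{thm:restriction}, the bijections $J_\htt$ match the compatible families of radical Poisson ideals with the compatible families of reduced ideals. This gives the first two claims. The third holds because the property of being a domain is checked on the same subalgebras.

Finally, every closed subset of a set of prime Poisson ideals (respectively, completely prime ideals) is defined by the intersection of its members. This intersection is a radical Poisson ideal (respectively, a reduced ideal). So the last claim follows from the first.
\end{proof}

\begin{remark}
One cannot replace ``completely prime'' by ``prime''. Let $B$ be the algebra with generators $a_1,a_2,\ldots$ in which, for each $n$, all words of length $n+1$ in $a_1,\ldots,a_n$ vanish. It is prime, since $ba_Nb'\ne0$ for nonzero $b,b'$ and large $N$. The span $\nt$ of the nonempty words is a locally nilpotent ideal, and hence a locally nilpotent Lie algebra. The kernel of the surjection $\Ua(\nt)\to B$ is prime, but it is not reduced and so is not an intersection of primitive ideals. This answers the question in \cite[Remark 3.9]{IP}.
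\end{remark}

\subsection{Rational ideals}

Fix a prime Poisson ideal $I$, and put $J=J(I)$, $A=\Sa(\gt)/I$ and $R=\Ua(\gt)/J$. The algebra $R$ is a directed union of Noetherian domains, so it has a skew field of fractions $\Frac R$. Thus $I$ is rational if the Poisson center of $\Frac A$ is $\kk$, and $J$ is rational if the center of $\Frac R$ is $\kk$. Let $\mathcal M$ be the algebra of operators on $R$ of the form $r\mapsto\sum_i a_irb_i$, where $a_i,b_i\in R$.

\begin{definition}
A finite-dimensional subspace of $A$ is \emph{separated} if it has a basis $t_1,\ldots,t_n$ such that $\det(u_i.t_j)\ne0$ for some $u_1,\ldots,u_n\in\Ua(\gt)$. A finite-dimensional subspace of $R$ is \emph{separated} if it has a basis $t_1,\ldots,t_n$ for which there are $\phi_1,\ldots,\phi_n\in\mathcal M$ with $\phi_i(t_j)\ne0$ exactly when $i=j$.
\end{definition}

The next lemma combines the Wronskian criterion with Martindale's independence argument \cite{EMO}. The separation property in part (iii) is not new. It goes back to Dixmier \cite{Dixmier77} and Irving \cite{Irving}; see \cite[Lemma 3.1]{BLLM} and \cite[Theorem 6.3]{LS} for the Poisson case, and \cite{Petukhov} for non-Noetherian algebras.

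\begin{lemma}\label{lem:sep}
The following statements hold for the pair $(I,A)$ and for the pair $(J,R)$.
\begin{itemize}
\item[\textup{i)}] If the ideal is rational, then every finite-dimensional subspace of the quotient is separated.
\item[\textup{ii)}] If any two elements of the quotient lie in a separated subspace, then the ideal is rational.
\item[\textup{iii)}] If the ideal is rational, then there is a set of at most $\kappa$ nonzero elements of the quotient which meets every nonzero Poisson \textup(respectively, two-sided\textup) ideal.
\item[\textup{iv)}] If the ideal is rational, then every countable subset of $\gt$ lies in a subalgebra $\gt'$ of at most countable dimension such that $I\cap\Sa(\gt')$ \textup(respectively, $J\cap\Ua(\gt')$\textup) is rational.
\end{itemize}
Moreover, $I(\lambda)$ is rational for every $\lambda\in\gt^*$.
\end{lemma}

\begin{proof}
i) Let $t_1,\ldots,t_n\in A$ be linearly independent, and suppose that all the determinants vanish. Then there are $c_j\in\Frac A$, not all zero, with $\sum_jc_j(u.t_j)=0$ for all $u\in\Ua(\gt)$. Choose such a relation with the fewest nonzero coefficients, one of them equal to $1$. Applying $x\in\gt$ and subtracting the relation for $xu$, we get the shorter relation $\sum_j\{x,c_j\}(u.t_j)=0$. So all $c_j$ are Poisson central and lie in $\kk$. Taking $u=1$ gives a contradiction.

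Now let $t_1,\ldots,t_n\in R$ be linearly independent. We show by induction on $n$ that some $\phi\in\mathcal M$ kills $t_2,\ldots,t_n$ but not $t_1$. The case $n=1$ is trivial. For $n\ge2$, let $\mathcal L$ be the set of $\phi\in\mathcal M$ killing $t_3,\ldots,t_n$. By induction, $K=\mathcal Lt_2$ is a nonzero ideal of $R$. If the claim fails, then $\phi(t_2)\mapsto\phi(t_1)$, $\phi\in\mathcal L$, is a well-defined bimodule map $h\colon K\to R$. For nonzero $a,b\in K$ and $r\in R$ we have $h(a)rb=arh(b)$, that is,
\[
a^{-1}h(a)\,r=r\,h(b)b^{-1}.
\]
It follows that $z=h(b)b^{-1}$ is independent of $b$ and central, so $z\in\kk$. Then $\mathcal L$ kills $t_1-zt_2$, contrary to the induction hypothesis.

ii) Let $z$ be a (Poisson) central fraction, so that $t=zt'$ with $t'\ne0$. Write $t=\sum a_jt_j$ and $t'=\sum b_jt_j$ in a basis as in the definition. The operators $u_i$, respectively $\phi_i$, commute with multiplication by $z$. Applying them gives $a_j=zb_j$ for all $j$, so $z\in\kk$.

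iii) If a Poisson ideal of $A$ contains a nonzero linear combination of $t_1,\ldots,t_n$, then it contains $\det(u_i.t_j)$, by column operations. If an ideal of $R$ contains a nonzero linear combination of $t_1,\ldots,t_n$, then it contains one of the $\phi_i(t_i)$. It remains to apply (i) to the spans of the finite subsets of a basis.

iv) Let $\gt_1$ be generated by the given subset. Given $\gt_m$, write the image of $\Sa(\gt_m)$ in $A$ (respectively, of $\Ua(\gt_m)$ in $R$) as the union of a chain of finite-dimensional subspaces. The operators which separate them involve countably many elements of $\gt$. Let $\gt_{m+1}$ be generated by these elements and $\gt_m$. By (ii), $\gt'=\bigcup_m\gt_m$ is as required.

Finally, if $I=I(\lambda)$, then the functionals $t\mapsto(u.t)(\lambda)$ have zero common kernel on $A$. So for any independent $t_1,\ldots,t_n$ some $\det(u_i.t_j)$ is nonzero at $\lambda$, and (ii) applies.
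\end{proof}

If $I$ or $J$ is rational, we obtain the following property:
\begin{equation}\label{eq:sep}
\parbox{0.85\textwidth}{there are at most $\kappa$ radical Poisson ideals $I_s\supsetneq I$ such that every radical Poisson ideal strictly containing $I$ contains one of them.}
\end{equation}
Indeed, take the radicals of the (Poisson) ideals generated over $I$, or over $J$, by the elements from part (iii). In the second case, use Lemma~\ref{lem:reduced} and transfer the resulting ideals to $\Sa(\gt)$ by Theorem~\ref{thm:radical}.

\begin{proposition}\label{prop:small}
Assume that $\dim\gt<|\kk|$.
\begin{itemize}
\item[\textup{i)}] The primitive Poisson ideals of $\Sa(\gt)$ are exactly the $I(\lambda)$.
\item[\textup{ii)}] If $I$ or $J$ is rational, then $I=I(\lambda)$ for some $\lambda\in\gt^*$.
\item[\textup{iii)}] If $J$ is primitive, then $J$ is rational.
\end{itemize}
\end{proposition}

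\begin{proof}
By Lemma~\ref{lem:null}, the maximal ideals of $\Sa(\gt)$ are the points of $\gt^*$. This gives (i).

For (ii), take $I_s$ as in \eqref{eq:sep} and pick $f_s\in I_s\setminus I$. By Lemma~\ref{lem:null}, there is a zero $\lambda$ of $I$ at which no $f_s$ vanishes. Then $I(\lambda)$ contains $I$ and contains no $I_s$, so $I(\lambda)=I$.

For (iii), let $M$ be a faithful simple $R$-module and let $z$ be central in $\Frac R$. The set $K=\{r\in R\mid zr\in R\}$ is a nonzero ideal. Hence $KM=M$, and $K$ kills no nonzero vector of $M$. If $\sum k_im_i=0$ with $k_i\in K$, then $k\sum(zk_i)m_i=(zk)\sum k_im_i=0$ for all $k\in K$. So $\sum k_im_i\mapsto\sum(zk_i)m_i$ is a well-defined endomorphism of $M$. By Lemma~\ref{lem:null} it is a scalar $c$. As $M$ is faithful, $(z-c)K=0$, and $z=c$.
\end{proof}

\subsection{Construction of simple modules}

In this subsection $\dim\gt\le\aleph_0$, and $I$, $J$, $A$, $R$ are as above. The ideal $\nt=[\gt,\gt]$ is locally nilpotent, since the derived algebra of a finite-dimensional solvable Lie algebra is nilpotent.

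\begin{lemma}\label{lem:derived}
If $I$ is rational, then every nonzero Poisson ideal $K$ of $A$ has nonzero intersection with the image $A_0$ of $\Sa(\nt)$.
\end{lemma}

\begin{proof}
Let $y_1,y_2,\ldots$ span $\gt$, and let $A_j$ be generated by $A_0$ and the images of $y_1,\ldots,y_j$. Each $A_j$ is $\gt$-stable, and $\{\gt,y_j\}\subset A_0$. Let $j$ be minimal with $K\cap A_j\ne0$, and suppose that $j>0$. Choose a nonzero element $f=\sum_{i\le d}a_iy_j^i$ of $K$, where $a_i\in A_{j-1}$ and $d$ is minimal. Then $a_d\ne0$.

For $x\in\gt$, the element $a_d\{x,f\}-\{x,a_d\}f$ of $K$ has an expression of degree less than $d$, so it is zero. Thus $f/a_d$ is Poisson central, and hence a nonzero scalar. Then $a_d\in K\cap A_{j-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:commuting}
Let $e_1,e_2,\ldots$ be commuting nonzero elements of a domain $R$ of at most countable dimension. Then there is a simple $R$-module which is killed by none of the $e_s$.
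\end{lemma}

\begin{proof}
Let $Z$ be the commutative domain generated by the $e_s$. The right $Z$-module $R/Z$ is the union of a countable chain of submodules with cyclic factors $Z/Z_i$, where the $Z_i$ are ideals of $Z$. Let $\Sigma$ consist of the $e_s$ and of one nonzero element from each nonzero $Z_i$. After inverting $\Sigma$, each factor becomes free or zero. Hence $Z[\Sigma^{-1}]$ is a direct summand of $R\otimes_ZZ[\Sigma^{-1}]$.

By Lemma~\ref{lem:null}, there is a character $\chi$ of $Z[\Sigma^{-1}]$. The cyclic $R$-module $R\otimes_Z\kk_\chi$ is then nonzero, so it has a simple quotient. The element $e_s$ multiplies the generator of this quotient by $\chi(e_s)\ne0$.
\end{proof}

\begin{theorem}\label{thm:primitive}
If $\dim\gt\le\aleph_0$ and $I$ is rational, then $J(I)$ is primitive.
\end{theorem}

\begin{proof}
Take $I_1,I_2,\ldots$ as in \eqref{eq:sep}, and put $K_s=J(I_s)$. By Theorem~\ref{thm:radical}, every reduced ideal strictly containing $J$ contains some $K_s$. By Lemma~\ref{lem:derived}, $I_s\cap\Sa(\nt)\supsetneq I\cap\Sa(\nt)$. So Theorem~\ref{thm:radical} also gives $K_s\cap\Ua(\nt)\supsetneq J\cap\Ua(\nt)$.

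Choose finite-dimensional subalgebras $\nt_1\subset\nt_2\subset\ldots$ of $\nt$ with $K_s\cap\Ua(\nt_s)\not\subset J$. The image of $K_s\cap\Ua(\nt_s)$ in $R$ is a nonzero union of finite-dimensional nilpotent $\ad\nt_s$-modules. So it contains a nonzero element $e_s$ commuting with $\nt_s$. In particular, $e_s$ commutes with $e_1,\ldots,e_{s-1}$.

Let $P\supset J$ be the annihilator in $\Ua(\gt)$ of a module given by Lemma~\ref{lem:commuting}. It contains no $K_s$, and it is reduced by Lemma~\ref{lem:reduced}. Therefore $P=J$.
\end{proof}

\subsection{The orbit method for locally solvable Lie algebras}\label{sub:main}

\begin{theorem}\label{thm:countable}
Let $\dim\gt\le\aleph_0$. For a prime Poisson ideal $I$ of $\Sa(\gt)$, the following conditions are equivalent:
\begin{itemize}
\item[\textup{i)}] $I$ is a primitive Poisson ideal;
\item[\textup{ii)}] $I=I(\lambda)$ for some $\lambda\in\gt^*$;
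\item[\textup{iii)}] $I$ is rational;
\item[\textup{iv)}] $J(I)$ is primitive;
\item[\textup{v)}] $J(I)$ is rational.
\end{itemize}
The map $I(\lambda)\mapsto J(\lambda)$ is a homeomorphism from $\PSpec\Sa(\gt)$ onto $\JSpec\Ua(\gt)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sep} gives (ii)$\Rightarrow$(iii), and Theorem~\ref{thm:primitive} gives (iii)$\Rightarrow$(iv). Proposition~\ref{prop:small} gives (i)$\Leftrightarrow$(ii) and (iv)$\Rightarrow$(v)$\Rightarrow$(ii). By Lemma~\ref{lem:reduced}, every primitive ideal is completely prime, so the last assertion follows from Theorem~\ref{thm:radical}.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $\gt$ have any dimension. A prime Poisson ideal $I$ is rational if and only if $J(I)$ is rational. If $\dim\gt<|\kk|$, then $I(\lambda)\mapsto J(\lambda)$ is a homeomorphism from $\PSpec\Sa(\gt)$ onto the space of rational ideals of $\Ua(\gt)$, and this space contains $\JSpec\Ua(\gt)$.
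\end{theorem}

\begin{proof}
Suppose that $I$ is rational and that $z$ is central in $\Frac(\Ua(\gt)/J(I))$. By Lemma~\ref{lem:sep}(iv), there is a subalgebra $\gt'$ of at most countable dimension such that $I\cap\Sa(\gt')$ is rational and $z$ is a fraction of elements from $\Ua(\gt')$. By Theorems~\ref{thm:radical} and~\ref{thm:countable}, $J(I)\cap\Ua(\gt')$ is rational. Hence $z\in\kk$. The converse is proved in the same way.

The remaining assertions follow from Lemmas~\ref{lem:reduced} and~\ref{lem:sep}, Proposition~\ref{prop:small} and Theorem~\ref{thm:radical}.
\end{proof}

\begin{remark}
The bound $\dim\gt<|\kk|$ is optimal. Regard the field $\kk(t)$ as an abelian Lie algebra $\gt$ of dimension $|\kk|$. The kernel of the natural map $\Ua(\gt)=\Sa(\gt)\to\kk(t)$ is both primitive and Poisson primitive, but it is not attached to any linear form. The same example shows that Theorem~\ref{thm:countable} fails over countable fields.
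\end{remark}

\section{Lie algebras of uncountable dimension}\label{sec:uncountable}

In this section we show that Theorem~\ref{thm:primitive} fails in dimension $\aleph_1$. The example consists of triangular vector fields in $\aleph_1$ variables, with certain infinite products allowed as coefficients. It has ideals $K_\gamma$ indexed by the countable ordinals, and each of them imposes a relation on a vector of a faithful simple module. Roughly speaking, the relation from one ideal makes some derivatives $\partial_\alpha$ invertible, while the relations from later ideals make the variables $x_\alpha$ algebraic. We will see that these two conditions are incompatible.

\subsection{Triangular vector fields}

Let $\omega_1$ be the set of countable ordinals. Let $\mathbb V=\bigoplus_{\alpha<\omega_1}\kk$, with coordinates $x_\alpha$. Consider the functions $\mathbb V\to\kk$ which, for each $\alpha$, are polynomials in $x_\alpha$ whose coefficients are functions of the other coordinates. The partial derivatives $\partial_\alpha$ act on them as commuting locally nilpotent derivations. Such functions are polynomial on each finite-dimensional coordinate subspace. Hence they form a domain, and every nonzero one has a derivative $\partial^{\mm}$ which does not vanish at $0$. Here $\mm$ denotes a finitely supported multi-index.

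Choose distinct nonzero scalars $c_\gamma$, $\gamma<\omega_1$, and put
\[
f_\gamma=\prod_{\alpha<\gamma}(1-c_\gamma x_\alpha).
\]
At each point of $\mathbb V$ almost all factors equal $1$. Let $\Ou$ be the algebra generated by all $x_\alpha$ and all $\partial^{\mm}f_\gamma$. Let $\Ou_\delta$ be the subalgebra of functions in $\Ou$ which depend only on the $x_\alpha$ with $\alpha<\delta$. Then $\Ou=\bigcup_\delta\Ou_\delta$.

For a finite set $E\subset\omega_1$, write $\kk[x_E]=\kk[x_\alpha,\ \alpha\in E]$, and let $\Ou^E$ consist of the functions in $\Ou$ which do not depend on these variables. Taylor's formula gives $\Ou=\kk[x_E]\otimes\Ou^E$.

Let $\Du=\bigoplus_{\mm}\Ou\,\partial^{\mm}$ be the algebra of differential operators with coefficients in $\Ou$. Let $W_E\subset\Du$ be the Weyl algebra generated by $x_\alpha,\partial_\alpha$ for $\alpha\in E$. Define Lie subalgebras of $\Du$ by
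\[
\nt=\bigoplus_{\delta<\omega_1}\Ou_\delta\,\partial_\delta,\qquad\tilde\nt=\Ou\oplus\nt.
\]
They have dimension $\aleph_1$, and the bracket of $\nt$ is
\begin{equation}\label{eq:bracket}
[\varphi\partial_\delta,\psi\partial_\varepsilon]=\varphi\,\partial_\delta(\psi)\,\partial_\varepsilon\qquad(\delta\le\varepsilon).
\end{equation}

\begin{lemma}\label{lem:locnil}
The Lie algebra $\tilde\nt$ is locally nilpotent.
\end{lemma}

\begin{proof}
Take finitely many functions and finitely many fields $\varphi\partial_\delta\in\nt$, and let $E$ be the set of indices $\delta$ that occur. Grade $W_E\otimes\Ou^E$ by
\[
\deg\Ou^E=0,\qquad\deg x_\delta=d_\delta>0,\qquad\deg\partial_\delta=-d_\delta.
\]
Since $\varphi$ involves only variables preceding $x_\delta$, we can choose the $d_\delta$ successively so that each given field is a sum of terms of negative degree. The degrees of nonzero functions and vector fields are bounded below, and $\Ou$ is an abelian ideal of $\tilde\nt$. Hence all sufficiently long commutators of the given elements vanish.
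\end{proof}

Let $R$ be the subalgebra of $\Du$ generated by $\nt$. Define $\lambda\in\nt^*$ by $\lambda(\varphi\partial_\delta)=\varphi(0)$.

\begin{proposition}\label{prop:example}
The kernel of the map $\Ua(\nt)\to R$ is $J(\lambda)$.
\end{proposition}

\begin{proof}
Give $\Ou[\xi_\alpha,\ \alpha<\omega_1]$ the Poisson bracket with $\{\xi_\alpha,\varphi\}=\partial_\alpha\varphi$ and $\{\xi_\alpha,\xi_\beta\}=\{\varphi,\psi\}=0$ for $\varphi,\psi\in\Ou$. Replacing $\partial_\alpha$ by $\xi_\alpha$ defines a Poisson homomorphism $\rho$ from $\Sa(\tilde\nt)$ to this domain. Let $q\colon\Ua(\tilde\nt)\to\Du$ be the natural map. We first show that $J(\ker\rho)=\ker q$.

It is enough to intersect both sides with $\Ua(\htt)$, where $\htt\subset\tilde\nt\cap(W_E\otimes\Ou^E)$ is a finite-dimensional subalgebra containing $1$ and all $x_\alpha,\partial_\alpha$ with $\alpha\in E$. Indeed, every finite subset of $\tilde\nt$ lies in such a subalgebra. The ideal $\ker\rho\cap\Sa(\htt)$ is the vanishing ideal of the set of forms
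\[
\mu_{a,b}\colon\psi+\sum_{\alpha\in E}\varphi_\alpha\partial_\alpha\mapsto\psi(a)+\sum_{\alpha\in E}\varphi_\alpha(a)b_\alpha,\qquad a\in\mathbb V,\ b\in\kk^E.
\]
The conditions $\varphi_\alpha(a)=0$, $\alpha\in E$, define a subalgebra $\pt\subset\htt$ of codimension $|E|$ with $\mu_{a,b}([\pt,\pt])=0$. The form $\beta_{\mu_{a,b}}$ is nondegenerate on the span of the $x_\alpha,\partial_\alpha$, $\alpha\in E$, so $\pt$ is a polarization.

Evaluation of $\Ou^E$ at $a$ gives a homomorphism $\mathrm{ev}_a\colon W_E\otimes\Ou^E\to W_E$. Through it, $\htt$ acts on $W_E/\sum_\alpha W_E(x_\alpha-a_\alpha)$. Since $\varphi_\alpha\partial_\alpha=\partial_\alpha\varphi_\alpha$, the subalgebra $\pt$ acts on the generator by $\mu_{a,b}$. This module is free of rank one over $\kk[\partial_\alpha,\ \alpha\in E]$, so it is $V(\mu_{a,b},\pt)$; the half-trace is zero by nilpotency. As $W_E$ is simple, $J(\mu_{a,b})$ is the kernel of $\mathrm{ev}_a\circ q$ on $\Ua(\htt)$. Intersecting over all $a$ and $b$ proves that $J(\ker\rho)=\ker q$.

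By Theorem~\ref{thm:radical}, it remains to show that $\ker\rho\cap\Sa(\nt)=I(\lambda)$. The form $\lambda$ is obtained by evaluating at the point $x=0$, $\xi=(1,1,\ldots)$. So it suffices to prove that no nonzero Poisson ideal $K$ of $\rho(\Sa(\nt))$ vanishes at this point.

Take $0\ne f\in K$, and choose $\beta$ with $f\in\Ou_\beta[\xi_\alpha,\ \alpha<\beta]$. For $\alpha<\beta$ the element $x_\alpha\xi_\beta$ lies in $\rho(\nt)$, and
\[
\{f\xi_\beta^n,\,x_\alpha\xi_\beta\}=\frac{\partial f}{\partial\xi_\alpha}\,\xi_\beta^{n+1}.
\]
Iterating, we find $\varphi\xi_\beta^n\in K$ with $0\ne\varphi\in\Ou$. Taking brackets with the $\xi_\alpha\in\rho(\nt)$, we can replace $\varphi$ by a derivative which is nonzero at $0$.
\end{proof}

\subsection{Two lemmas on modules}

Both lemmas use standard tools: the first uses critical modules, and the second the usual proof of generic freeness.

\begin{lemma}\label{lem:division}
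Let $B$ be a left Noetherian algebra, $C$ any algebra, and $v$ a nonzero vector of a $B\otimes C$-module. Then there are a division algebra $\KK$, a $B\otimes\KK$-module $N$, a finite-dimensional $\kk$-subspace $T\subset N$ and a $B$-linear map $\pi\colon BCv\to N$ such that $\pi(v)\ne0$ and $\pi(Cv)\subset\KK T$.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $M=BCv$ is a simple $B\otimes C$-module. The $B$-module $Bv$ contains a cyclic submodule $P=Bv_0$ which is critical for Krull dimension \cite[\S6.2]{MR}. Such a module is uniform, and every nonzero homomorphism from a submodule of $P$ to $P$ is injective. Let $\hat P$ be the injective hull of $P$. It is indecomposable, so $\mathcal E=\mathrm{End}_B\hat P$ is a local ring whose radical consists of the noninjective maps.

If $e\in\mathcal E$ and $eP\ne0$, then $e$ restricts to a nonzero map $P\cap e^{-1}(P)\to P$. This map is injective, and therefore so is $e$. Thus the radical of $\mathcal E$ kills $P$, and hence kills $N=\mathcal EP$. Let $\KK$ be the quotient of $\mathcal E$ by its radical; it acts on $N$.

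Extend the inclusion $P\subset\hat P$ to a $B$-linear map $\pi\colon M\to\hat P$. Then $\pi(v)\ne0$, since $v_0\in Bv$. For $c\in C$, the restriction of $\pi\circ c$ to $P$ extends to an element of $\mathcal E$, so $\pi(Cv_0)\subset\KK v_0$. By simplicity $M=BCv_0$. Hence $\pi(M)\subset N$, and $v\in B'Cv_0$ for some finite-dimensional subspace $B'\subset B$. We can take $T=B'v_0$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\KK$ be a division algebra over $\kk$, and let $Q$ be a finitely generated module over the polynomial ring $\KK[x_1,\ldots,x_m]$. If $w\in(1-cx_1)Q$ for infinitely many $c\in\kk^\times$, then $\KK[x_1]w$ is finite-dimensional over $\KK$.
\end{lemma}

\begin{proof}
Put $H=\KK[x_1]$. Choose a finite filtration of $Q$ with cyclic factors, starting with the submodule generated by $w$. Consider a factor $\KK[x_1,\ldots,x_m]/\Lambda$. Order the monomials $\mu$ in $x_2,\ldots,x_m$ by degree and then lexicographically. This filters the factor by $H$-submodules with layers $H/\Lambda_\mu$, where $\Lambda_\mu$ is the left ideal of leading coefficients at $\mu$ of elements of $\Lambda$. The left ideal $\bigoplus_\mu\Lambda_\mu\mu$ is finitely generated, so only finitely many different $\Lambda_\mu$ occur.

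Thus $Q/Hw$ has a well-ordered filtration whose layers are cyclic $H$-modules of finitely many isomorphism types. On each of these Noetherian modules, the kernels of the operators $1-cx_1$ for distinct $c$ form a direct sum, so almost all of them are zero. Hence $1-cx_1$ is injective on $Q/Hw$ for almost all $c$.

It follows that $w\in(1-cx_1)Hw$ for some $c\ne0$. So $w$ has a nonzero annihilator in $H$, and the lemma follows.
\end{proof}

\subsection{A nonprimitive ideal $J(\lambda)$}

\begin{theorem}\label{thm:notprimitive}
The algebra $R=\Ua(\nt)/J(\lambda)$ has no faithful simple module.
\end{theorem}

\begin{proof}
Let $\mathcal F_\gamma$ be the ideal of $\Ou$ generated by all $\partial^{\mm}f_\gamma$. If $\alpha<\gamma$ is not in the support of $\mm$, then
\[
\partial^{\mm}f_\gamma=-c_\gamma^{-1}(1-c_\gamma x_\alpha)\,\partial_\alpha\partial^{\mm}f_\gamma.
\]
So each element of $\mathcal F_\gamma$ is divisible in $\Ou$ by $1-c_\gamma x_\alpha$ for all but finitely many $\alpha<\gamma$. By \eqref{eq:bracket},
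\[
\nt_\gamma=\bigoplus_{\delta\ge\gamma}(\mathcal F_\gamma\cap\Ou_\delta)\,\partial_\delta
\]
is an ideal of $\nt$, and it contains $f_\gamma\partial_\gamma$. Hence $K_\gamma=\nt_\gamma R=R\nt_\gamma$ is a nonzero ideal of $R$.

Suppose that $M$ is a faithful simple $R$-module, and fix $0\ne v\in M$. Then $K_\gamma$ kills no nonzero vector, and $K_\gamma v=M$ for all $\gamma$.

\emph{Step 1: the action of $R$ on $M$ extends to $\Du$.} The algebra $\Ou_\gamma$ commutes with $\nt_\gamma$, and $\Ou_\gamma\nt_\gamma\subset\nt_\gamma$. So $K_\gamma$ is an ideal of the algebra $\Du_\gamma$ generated by $R$ and $\Ou_\gamma$. For $d\in\Du_\gamma$ and $k_i\in K_\gamma$, put
\[
d\Big(\sum k_im_i\Big)=\sum(dk_i)m_i.
\]
This is well defined, because $k\sum(dk_i)m_i=(kd)\sum k_im_i$ for $k\in K_\gamma$. It is the only extension of the action to $\Du_\gamma$. So these extensions agree, and they define an action of $\Du=\bigcup_\gamma\Du_\gamma$.

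\emph{Step 2: the choice of finitely many variables.} For each $\gamma$ choose $y_\gamma\in K_\gamma$ with $y_\gamma v=v$. Write $y_\gamma$ as a sum of products of fields $\varphi\partial_\delta\in\nt$, where the first factor of each product lies in $\nt_\gamma$. Choose a finite set $E_\gamma$ which contains all the indices $\delta$ that occur, and also all $\alpha<\gamma$ for which the coefficient of some first factor is not divisible by $1-c_\gamma x_\alpha$. Then
\begin{equation}\label{eq:y}
y_\gamma=\sum_{|\mm|\le d_\gamma}\varphi_{\gamma,\mm}\,\partial^{\mm},
\end{equation}
where each $\mm$ is supported in $E_\gamma$, and each $\varphi_{\gamma,\mm}$ is divisible by $1-c_\gamma x_\alpha$ whenever $\alpha<\gamma$ and $\alpha\notin E_\gamma$.

By the $\Delta$-system lemma \cite[Chapter II, \S1]{Kunen}, there are an uncountable set $\Gamma\subset\omega_1$, a finite set $F$ and an integer $d$ such that $d_\gamma=d$ and $E_\gamma\cap E_{\gamma'}=F$ for distinct $\gamma,\gamma'\in\Gamma$. The sets $E_\gamma\setminus F$ are pairwise disjoint. So, given a countable ordinal, for all but countably many $\gamma\in\Gamma$ both $\gamma$ and all elements of $E_\gamma\setminus F$ exceed it.

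Fix $\gamma_0\in\Gamma$ such that $\gamma_0$ and all elements of $E_{\gamma_0}\setminus F$ exceed all elements of $F$. Put
\[
y=y_{\gamma_0},\qquad E=E_{\gamma_0},\qquad E'=E\setminus F,\qquad\beta=\max E.
\]
Let $\Gamma'$ be the infinite set of those $\gamma\in\Gamma$ for which $\gamma$ and all elements of $E_\gamma\setminus F$ exceed $\beta$.

The factors in the expression for $y$ lie in $B=W_E\otimes Z$ for some finitely generated subalgebra $Z\subset\Ou^E\cap\Ou_\beta$. The algebra $B$ is Noetherian. It commutes with the algebra $C$ generated by $\Ou^E$ and the $\partial_\varepsilon$ with $\varepsilon>\beta$. Let $L\subset B$ be the finite-dimensional span of the $\partial^{\mm}$ with $|\mm|\le d$ and $\mm$ supported in $F$. For $\gamma\in\Gamma'$ and $\alpha\in E'$ we have $\alpha<\gamma$ and $\alpha\notin E_\gamma$, so \eqref{eq:y} gives
\begin{equation}\label{eq:upper}
v=y_\gamma v\in(1-c_\gamma x_\alpha)\,\kk[x_E]\,L\,Cv.
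\end{equation}

\emph{Step 3: the variables $x_\alpha$, $\alpha\in E'$, become algebraic.} Take $\KK$, $N$, $T$ and $\pi$ from Lemma~\ref{lem:division}, and put $w=\pi(v)$. Then $w\ne0$ and $yw=w$. The space $Q=\KK[x_E]LT$ is a finitely generated $\KK[x_E]$-module. By \eqref{eq:upper}, $w\in(1-c_\gamma x_\alpha)Q$ for all $\gamma\in\Gamma'$ and $\alpha\in E'$.

The scalars $c_\gamma$ are distinct, so Lemma~\ref{lem:generic} shows that each $\KK[x_\alpha]w$, $\alpha\in E'$, is finite-dimensional over $\KK$. As the variables are central in $\KK[x_E]$, there are $p_1,\ldots,p_r\in\kk[x_{E'}]$ with
\begin{equation}\label{eq:finite}
\kk[x_{E'}]w\subset\KK p_1w+\ldots+\KK p_rw.
\end{equation}

\emph{Step 4: one operator fixes all the vectors $p_iw$.} Let $\htt\subset\nt\cap B$ be the finite-dimensional nilpotent Lie algebra generated by the factors in the expression for $y$. Since $E'$ lies above $F$, formula \eqref{eq:bracket} shows that $\htt'=\htt\cap\sum_{\delta\in E'}\Ou_\delta\partial_\delta$ is an ideal of $\htt$. It contains all the first factors, since their indices are at least $\gamma_0$. Thus $y$ is the image of an element of the two-sided ideal $K=\htt'\,\Ua(\htt)$ of $\Ua(\htt)$.

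Call a finitely generated $\Ua(\htt)$-module $P$ \emph{full} if $KP=P$. The module $\Ua(\htt)w$ is full, because $yw=w$. An extension of full modules is full. A submodule $P'$ of a full module $P$ is also full. Indeed, a complete flag of ideals of $\htt$ inside $\htt'$ gives a centralizing sequence of generators of $K$. So $K$ has the Artin--Rees property \cite[\S4.2]{MR}, which says that $K^nP\cap P'\subset KP'$ for some $n$.

The grading from the proof of Lemma~\ref{lem:locnil} shows that $p_1,\ldots,p_r$ lie in a finite-dimensional nilpotent $\htt$-submodule $Y$ of $\kk[x_E]\otimes Z$. The $\htt$-module $Y\otimes\Ua(\htt)w$ has a finite filtration with factors isomorphic to $\Ua(\htt)w$, so it is full. Hence so is the submodule of $(Y\otimes\Ua(\htt)w)^{\oplus r}$ generated by $(p_1\otimes w,\ldots,p_r\otimes w)$. This means that some element of $K$ fixes every $p_i\otimes w$. Let $y'$ be its image in $B$.

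The multiplication map $Y\otimes\Ua(\htt)w\to N$ is $\htt$-linear, so $y'p_iw=p_iw$ for all $i$. Since $B$ commutes with $\KK$, \eqref{eq:finite} gives
\[
(1-y')\,\kk[x_{E'}]w=0.
\]

\emph{Step 5: the contradiction.} Let $\Lambda$ be the annihilator of $\kk[x_{E'}]w$ in $B$. It is a proper left ideal containing $1-y'$, and it is stable under commutators with the $x_\alpha$, $\alpha\in E'$. Write
\[
1-y'=\sum_{\mm}\partial^{\mm}b_{\mm},\qquad b_{\mm}\in W_F\otimes\kk[x_{E'}]\otimes Z,
\]
where each $\mm$ is supported in $E'$. Every element of $\htt'$ is a sum of fields $\varphi\partial_\delta=\partial_\delta\varphi$ with $\delta\in E'$. Hence $y'\in\sum_{\delta\in E'}\partial_\delta B$, and so $b_0=1$.

Iterated commutators with the $x_\alpha$ show that $b_{\mm}\in\Lambda$ when $|\mm|$ is maximal. Subtracting the terms $\partial^{\mm}b_{\mm}$ and repeating, we find that all $b_{\mm}$ lie in $\Lambda$. Thus $1\in\Lambda$, a contradiction.
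\end{proof}

\begin{remark}
Let $\at$ be an abelian Lie algebra, and extend $\lambda$ by zero to $\nt\oplus\at$. By Theorem~\ref{thm:radical}, the quotient of $\Ua(\nt\oplus\at)$ by the corresponding ideal is again $R$. So in every uncountable dimension there is a locally nilpotent Lie algebra with a primitive Poisson ideal $I(\lambda)$ for which $J(\lambda)$ is rational but not primitive.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AraBell} P. Ara, J.P. Bell. Primitivity of prime countable-dimensional regular algebras. arXiv:1308.5848.

\bibitem{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez, R. Moosa. Poisson algebras via model theory and differential-algebraic geometry. J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1406.0867.

\bibitem{BGR} W. Borho, P. Gabriel, R. Rentschler. Primideale in Einh\"ullenden aufl\"osbarer Lie-Algebren. Lecture Notes in Math. \textbf{357}, Springer, 1973.

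\bibitem{Dixmier} J. Dixmier. Enveloping algebras. Grad. Stud. Math. \textbf{11}, AMS, 1996.

\bibitem{Dixmier77} J. Dixmier. Id\'eaux primitifs dans les alg\`ebres enveloppantes. J. Algebra \textbf{48} (1977).

\bibitem{EMO} T.S. Erickson, W.S. Martindale 3rd, J.M. Osborn. Prime nonassociative algebras. Pacific J. Math. \textbf{60} (1975).

\bibitem{Fujiwara} H. Fujiwara. Sur les restrictions des repr\'esentations unitaires des groupes de Lie r\'esolubles exponentiels. Invent. Math. \textbf{104} (1991).

\bibitem{Goodearl} K.R. Goodearl. Semiclassical limits of quantized coordinate rings. arXiv:0812.1612.

\bibitem{IP} M. Ignatyev, A. Petukhov. The orbit method for locally nilpotent infinite-dimensional Lie algebras. J. Algebra \textbf{585} (2021); arXiv:2004.01068.

\bibitem{Irving} R.S. Irving. Primitive ideals of certain Noetherian algebras. Math. Z. \textbf{169} (1979).

\bibitem{Kunen} K. Kunen. Set theory. An introduction to independence proofs. North-Holland, 1980.

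\bibitem{LS} O. Le\'on S\'anchez, S.J. Sierra. A Poisson basis theorem for symmetric algebras of infinite-dimensional Lie algebras. arXiv:2008.02845.

\bibitem{Mathieu} O. Mathieu. Bicontinuity of the Dixmier map. J. Amer. Math. Soc. \textbf{4} (1991), 837--863.

\bibitem{MR} J.C. McConnell, J.C. Robson. Noncommutative Noetherian rings. Grad. Stud. Math. \textbf{30}, AMS, 2001.

\bibitem{Petukhov} A. Petukhov. Countable separation property for associative algebras. arXiv:2510.25455.

\bibitem{Pham} T.A. Pham. The orbit method for the Virasoro algebra. arXiv:2504.14670.

\bibitem{Weaver} N. Weaver. A prime $C^*$-algebra that is not primitive. J. Funct. Anal. \textbf{203} (2003).

\end{thebibliography}

\end{document}
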